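\documentclass{article}
\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}[subsection]
\newtheorem{prp}[lmm]{Proposition}
\numberwithin{equation}{section}

\def \N {{\mathbb N}}
\def \Z {{\mathbb Z}}
\def \X {{\cal X}_{k,m}}
\newcommand{\qed}{\hspace*{2ex} \hfill $\Box$\medskip}
\newcommand{\pf}{\par\noindent{\bf Proof:} }

\title{Optimal exact sampling of conditional products\\ of log-concave measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We sample exactly any product of $m$ log-concave measures on the integers, conditioned on having sum $k$, at an expected cost of order $m\ln(2+k/m)$, uniformly over the disorder. This order is optimal, even for approximate sampling of ultra log-concave products, for which Gaudilli\`ere and Reygner obtained $km\ln k$. For the canonical Fermi statistics the cost is of order $m$ as long as $k$ is polynomial in $m$. The algorithm combines a noisy search for the chemical potential with a recursive rejection scheme whose success probabilities are amplified by a Bernoulli factory. We also find the exact order of the worst-case mixing time of the Gaudilli\`ere--Reygner chains, over the whole range from log-concavity to ultra log-concavity, and show that a heat-bath variant gains a factor $m$.
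\end{abstract}

\section{From approximate to optimal exact sampling}

\subsection{The Fermi statistics and its log-concave relatives}

Let $k\geq 1$ and $m\geq 2$ be integers, and let
\[
 \X := \{\eta\in\N^m :\ \eta_1+\dots+\eta_m = k\}
\]
be the set of configurations of $k$ particles on $m$ sites. A measure $\gamma$ on the integers is {\em log-concave} if its support is an interval and $\gamma(x)^2\geq\gamma(x-1)\gamma(x+1)$ for all $x$. A measure $\gamma$ on $\N$ is {\em ultra log-concave} if the weights $x!\,\gamma(x)$ have this property. We want to sample
\begin{equation}\label{nu}
 \nu(\eta) := \frac1Q\prod_{j=1}^m\mu_j(\eta_j),\qquad \eta\in\X,
\end{equation}
where $\mu_1,\dots,\mu_m$ are log-concave measures on $\N$ and $Q>0$ is the normalizing constant. The basic example is the canonical {\em Fermi statistics} with inverse temperature $\beta\geq0$, energies $v_j$ and degeneracies $n_j$, whose factors
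\[
 \mu_j(x) = \binom{n_j}{x}e^{-\beta v_jx}
\]
are ultra log-concave. Geometric factors, which give the Bose statistics, are only log-concave. We look for bounds that are uniform over the {\em disorder}, that is, over the choice of the $\mu_j$.

For a Markov chain with transition matrix $p$ on the support of $\nu$, the mixing time is
\[
 t_\epsilon := \min\Big\{t\geq0 :\ \max_\eta\|p^t(\eta,\cdot)-\nu\|_{\rm TV}\leq\epsilon\Big\},\qquad 0<\epsilon<1.
\]
For ultra log-concave factors, Gaudilli\`ere and Reygner \cite[Theorem 1]{GR} built a chain whose steps have bounded cost and which mixes in $km\ln(k/\epsilon)$ steps. Their Theorem 2 weakens the hypothesis, with a bound that diverges as one approaches plain log-concavity. We will determine the cost of the sampling problem, up to a universal constant, for all log-concave factors. We will then come back to their chains.

\smallskip\noindent
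{\bf N.B.} {\em Costs are counted in the real-number model that is usual in random variate generation. We charge one unit for an arithmetic operation, a comparison, an integer part, an exponential, a logarithm, a memory access, a uniform random variable, or a {\em query}, i.e., the evaluation of one weight $\mu_j(x)$. For the Fermi statistics a query amounts to evaluating log-factorials. The $\mu_j$ need not be normalized, and their modes and moments are not given. We assume $\mu_j(0)>0$; other supports are covered in Section~\ref{last}. The letters $c$ and $C$ denote positive universal constants that may change from line to line, and $a\asymp b$ means $cb\leq a\leq Cb$.}

\subsection{An optimal result}

Set
\[
 L := m\ln(2+k/m).
\]

\begin{thm}\label{thm1}
There is an algorithm that, for all log-concave $\mu_1,\dots,\mu_m$, returns a configuration with law exactly $\nu$ at expected cost at most $CL$.

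Conversely, suppose that an algorithm accesses the $\mu_j$ through queries and that, for all ultra log-concave $\mu_1,\dots,\mu_m$, the law of its output is within total variation distance $1/4$ of $\nu$. Then on some such input its expected number of queries is at least $cL$.
\end{thm}
\pf see Section~\ref{PT1}.

\medskip
The explicit form of the Fermi statistics allows a further gain.

\begin{thm}\label{thm2}
Given $\beta$, $(v_j)$ and $(n_j)$, the Fermi statistics can be sampled exactly at expected cost at most
\[
 Cm\ln\Big(2+\frac{\ln k}{\ln m}\Big).
\]
\end{thm}
\pf see Section~\ref{PT2}.

\medskip
When $k$ is polynomial in $m$, this is of the order of the cost of writing the output. In the clique algorithm that motivated \cite{GR} one has $m=2k+1$, and an approximate sample at cost of order $k^2\ln k$ is replaced by an exact one at cost of order $k$.

Let us compare Theorem~\ref{thm1} with the other uniform bounds we know. Kijima and Matsui \cite{KM} showed that, for log-concave factors, the chain that resamples two random sites given their sum mixes in $\binom m2\ln(k/\epsilon)$ steps. They also gave a perfect sampler by coupling from the past. For ultra log-concave factors, the theory of log-concave polynomials \cite{CGM, ALOVV} gives a down-up walk that mixes in $O(k\ln(k/\epsilon))$ steps; see \cite{CW} for recent non-conservative analogues. Computing partition functions recursively gives exact samples, at cost $O(km)$ when all $n_j$ equal one (see \cite{HJJ}) and $O(k^2m)$ in general. The bound $L$ saves a factor at least of order $m$ on \cite{KM}. It never exceeds $m+k$, and it is logarithmic in $k$ for fixed $m$.

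Linear-time exact samplers are known for conditioned i.i.d.\ variables \cite{De12}, for certain families of inhomogeneous walks \cite{BS13, BS15}, and for context-free structures \cite{Sp, BD}. To our knowledge, none of these results is uniform over all log-concave factors and all $k$. We share with them the idea of improving on plain rejection from a grand canonical measure. Our recursion is an instance of the probabilistic divide-and-conquer method of Arratia and DeSalvo \cite{AD}. We add two ingredients to it. The first is a Bernoulli factory \cite{NP, Hu16, Hu17} at each level of a recursion ordered by variances, which cancels the rejection factor without computing any convolution. The second is a way to tune the chemical potential at total cost $O(L)$.

\subsection{Moving one particle at a time}

Fix $\delta\in[0,1]$. Following \cite{GR}, consider the hypothesis
\[
 (H_\delta)\qquad g_j(x) := (x+1)^\delta\,\frac{\mu_j(x+1)}{\mu_j(x)}\quad\mbox{is non-increasing in $x$ for every $j$},
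\]
where $0/0=0$. Thus $(H_1)$ is ultra log-concavity and $(H_0)$ is log-concavity. Put $l:=k^\delta(k\wedge m)^{1-\delta}$ and agree that $0^\delta=0$, also for $\delta=0$. By H\"older's inequality, $\sum_i\eta_i^\delta\leq l$ on $\X$.

We consider two chains. From $\eta$, both select site $i$ with probability $\eta_i^\delta/l$, and do nothing with the remaining probability. Write $e_i$ for the configuration with a single particle, at $i$.
\begin{itemize}
\item The {\em Metropolis chain} of \cite{GR} then draws a uniform site $j$. If $j\neq i$, it jumps to $\eta-e_i+e_j$ with probability $1\wedge\big(g_j(\eta_j)/g_i(\eta_i-1)\big)$.
\item The {\em heat-bath chain} sets $\zeta=\eta-e_i$ and jumps to $\zeta+e_j$ with probability proportional to $g_j(\zeta_j)$, $1\leq j\leq m$. With binary trees of partial sums, a step costs $O(\ln m)$.
\end{itemize}
Define
\[
 \Lambda := \frac{k\ln(1+\delta k)}{\delta}\quad\mbox{if }\delta>0,\qquad \Lambda:=k^2\quad\mbox{if }\delta=0.
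\]

\begin{thm}\label{thm3}
Under $(H_\delta)$ both chains are reversible with respect to $\nu$, and
\begin{align}
 t_\epsilon &\leq C\,m\,(k\wedge m)^{1-\delta}\Lambda\ln(2/\epsilon) &&\mbox{for the Metropolis chain,}\label{tM}\\
 t_\epsilon &\leq C\,(k\wedge m)^{1-\delta}\Lambda\ln(2/\epsilon) &&\mbox{for the heat-bath chain.}\label{tH}
\end{align}
If $\delta>0$, the heat-bath chain also satisfies
\begin{equation}\label{tH2}
 t_\epsilon\leq\big\lceil\delta^{-1}(k\wedge m)^{1-\delta}\,k\ln(k/\epsilon)\big\rceil.
\end{equation}
For all $k$, $m$ and $\delta$, there are factors satisfying $(H_\delta)$ for which (\ref{tM}) and (\ref{tH}) are attained at $\epsilon=1/4$, up to a universal constant. For these factors, any chain that preserves $\nu$ and moves at most one particle per step has $t_{1/4}\geq c\Lambda$.
\end{thm}
\pf see Section~\ref{PT3}.

\medskip
Up to rounding, (\ref{tH2}) is the bound of \cite[Theorem 2]{GR} divided by $m$. For $\delta=1$ the heat-bath chain is the down-up walk, and the order $k\ln k$ is not new \cite{ALOVV}. The proof starts from the coupling of \cite{GR}. To reach small $\delta$ it forces the distance between the two copies to fluctuate, an idea that we take from M\"unch and Salez \cite{MS}. Their general bound involves the smallest transition probability, so it is not uniform over the disorder.

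\subsection{Further remarks}\label{last}

The assumption $\mu_j(0)>0$ is only a convenience. If the supports start at known points $a_j$, Theorem~\ref{thm1} applies after a translation. For Theorem~\ref{thm3}, extend $\mu_j$ below $a_j$ by giving $g_j$ a large constant value there, and let this value tend to infinity. The transition probabilities and $\nu$ converge, and the upper bounds pass to the limit.

The last assertion of Theorem~\ref{thm3} explains why Theorem~\ref{thm1} needs a different kind of algorithm: in the worst case, one-particle dynamics need order $k\ln k$ steps under $(H_1)$ and order $k^2$ steps under $(H_0)$.

We leave two side questions open. For $\delta<1$, we do not know whether some other one-particle chain avoids the factor $(k\wedge m)^{1-\delta}$. Nor do we know whether the logarithm in Theorem~\ref{thm2} is needed when $k$ is superpolynomial in $m$.

\section{Proof of Theorem 1}\label{PT1}

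We use three published facts.
\begin{itemize}
\item A convolution of log-concave probability measures on $\Z$ is log-concave \cite{Ho}.
\item The element of given rank among $N$ numbers can be found at cost $O(N)$ \cite{BFPRT}.
\item The $k$-th smallest entry of an array with $m$ sorted columns can be found at cost $O(m+p\ln(k/p))$, where $p=k\wedge m$, hence at cost $O(L)$ \cite{FJ}.
\end{itemize}

\subsection{A single site}

Let $q$ be a log-concave probability measure with finite support in $\Z$, and let $Y$ have law $q$ and variance $\sigma^2$. Let $x$ be any mode of $q$ and put $w(y):=q(x+y)/q(x)$. Let $d$ be the least element of $\{1,2,4,\dots\}$ such that
\[
 \vartheta := w(d)\vee w(-d)\leq 1/2.
\]
Set $V:=d^2$ if $d\geq2$, and $V:=\vartheta$ if $d=1$. We say that $Y$ is {\em prepared} once $x$, $d$ and $V$ have been computed. The next lemma is of a standard kind; compare \cite{De87, CGLLR}.

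\begin{lmm}\label{site}
\begin{itemize}
\item[(a)] $\sigma^2\asymp E(Y-x)^2\asymp V$ and $1/q(x)\asymp d\asymp1+\sigma$.
\item[(b)] $EY^2\leq C\,E|Y|\,(1+E|Y|)$ and $\sum_y\sqrt{q(y)}\leq C\sqrt{1+\sigma}$.
\item[(c)] Suppose that $q(0)>0$ and that a fixed multiple of $q$ can be evaluated at bounded cost. Then $Y$ can be prepared at cost $C\ln(2+E|Y|)$. After that, each independent copy of $Y$ has expected cost at most $C$.
\end{itemize}
\end{lmm}
\pf Log-concavity gives
\begin{equation}\label{env}
 w(y)\leq\vartheta^{\lfloor|y|/d\rfloor},
\end{equation}
so that $\sum w\leq4d$, $\sum\sqrt w\leq Cd$ and $\sum y^2w(y)\leq CdV$. If $d\geq2$, then $w>1/2$ on $d/2+1$ consecutive integers. Hence $\sum w\geq d/4$ in all cases. This gives $q(x)\asymp1/d$, $\sum\sqrt q\leq C\sqrt d$ and $\sigma^2\leq E(Y-x)^2\leq CV$.

Let $a$ be a real number. If $d\geq2$, then $d/2+1$ consecutive integers each have mass at least $1/(8d)$, so $E|Y-a|\geq cd$. If $d=1$, two adjacent integers each have mass at least $\vartheta/4$, so $P(|Y-a|\geq1/2)\geq\vartheta/4$. Taking $a=EY$ gives $\sigma^2\geq cV$. Taking $a=0$ gives $V\leq CE|Y|(1+E|Y|)$. Since $EY^2=\sigma^2+(EY)^2$, (a) and (b) follow.

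These bounds also give $d+|x|\leq C(1+E|Y|)$. A mode is found by doubling away from $0$ and then bisecting, comparing consecutive weights. Then $d$ is found by doubling. This has the stated cost.

To sample, draw $G\geq0$ with $P(G=g)=2^{-g-1}$, and $U$ uniform in $\{0,\dots,d-1\}$. Let $y$ be $dG+U$ or $-1-dG-U$ with equal probabilities. Accept $x+y$ with probability $2^Gw(y)$, which is at most one by (\ref{env}). An attempt returns $x+y$ with probability $w(y)/(4d)$, so it succeeds with probability at least $1/16$.\qed

\subsection{Grand canonical measures}

We first center the problem. Set $\mu_j(x)=0$ for $x>k$, which does not change $\nu$. The numbers
\[
 \ln\frac{\mu_j(x-1)}{\mu_j(x)},\qquad1\leq x\leq k,
\]
taken to be $+\infty$ when $\mu_j(x)=0$, form a sorted column for each $j$. Break ties by the lexicographic order of $(j,x)$. Let $\lambda^\circ$ be the $k$-th smallest entry, which is finite because $Q>0$. Let $\eta^\circ_j$ be the number of entries of column $j$ among the $k$ smallest. We find $\lambda^\circ$ by \cite{FJ}, and then $\eta^\circ\in\X$ by doubling and bisection at cost $C\sum_j\ln(2+\eta_j^\circ)\leq CL$. By construction,
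\[
 w_j(y):=\mu_j(\eta_j^\circ+y)\,e^{\lambda^\circ y}
\]
is maximal at $y=0$.

For a real {\em chemical potential} $\lambda$, let $Y_1,\dots,Y_m$ be independent under $P_\lambda$, with laws proportional to $w_j(y)e^{\lambda y}$, and let $S:=\sum_jY_j$. For every $\lambda$,
\begin{equation}\label{cond}
 \nu=P_\lambda(\eta^\circ+Y\in\cdot\mid S=0).
\end{equation}
Define
\[
 F(\lambda):=\sum_j\ln\sum_yw_j(y)e^{\lambda y}.
\]
Then $F'(\lambda)=E_\lambda S$, and $F''(\lambda)$ is the variance $\sigma_\lambda^2$ of $S$. If $w_j(1)=0$ for all $j$, or $w_j(-1)=0$ for all $j$, then $\nu$ is concentrated on $\eta^\circ$ and we are done. Otherwise $F$ has a unique minimizer $\lambda^*$. It will be enough to minimize $F$ up to an additive constant, because of the following lemma.

\begin{lmm}\label{good}
For all $\lambda$, $(1+\sigma_\lambda)P_\lambda(S=0)\geq c\,e^{-2(F(\lambda)-F(\lambda^*))}$.
\end{lmm}
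\pf The law $q$ of $S$ is log-concave and $q(0)>0$. Hence there is a real $t$ with $q(s)e^{2ts}\leq q(0)$ for all $s$. Then
\[
 e^{F(\lambda^*)-F(\lambda)}\leq e^{F(\lambda+t)-F(\lambda)}=\sum_sq(s)e^{ts}\leq\sqrt{q(0)}\sum_s\sqrt{q(s)},
\]
and we conclude by Lemma~\ref{site}(b).\qed

\subsection{An amplified rejection}

A {\em trial} is a randomized procedure that either returns an output or fails. Different calls use independent randomness.

\begin{lmm}\label{amp}
There is a universal $C_1$ with the following property. Suppose that a trial has expected cost at most $u\geq1$ and unknown success probability $p$. Given $K\geq1$ with $Kp\leq1/4$, one can build a trial of expected cost at most $C_1Ku$ that returns each output with $K$ times its original probability.
\end{lmm}
\pf It suffices to toss a coin with probability of heads $Kp$, using $O(K)$ calls and other operations on average. Indeed, on tails we fail, and on heads we call the trial until it succeeds. This adds at most $K$ calls on average, and Wald's identity bounds the total cost.

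Such coins are due to Huber \cite{Hu16, Hu17}; we give a variant of his construction for completeness. For $0<K'\leq2K$, repeat the following round. With probability $1/(1+K')$ stop and say ``up''. Otherwise call the trial, and if it succeeds stop and say ``down''. This takes at most $1+2K$ rounds on average, and says ``down'' with probability $K'p/(1+K'p)$.

Put $K_t:=2^{1-1/\sqrt{t+1}}K$ and $x_t:=K_tp\leq1/2$. Start a walk at $i_0=1$. At time $t$, run the above procedure with $K'=K_t$ to decide whether $i_{t+1}$ is $i_t+1$ or $i_t-1$. If $i_{t+1}=0$, output heads. Otherwise continue with probability $(K_t/K_{t+1})^{i_{t+1}}$, and output tails with the remaining probability. Since
\[
 \frac{x}{1+x}\,x^{i-1}+\frac1{1+x}\,x^{i+1}=x^i,
\]
the process equal to $x_t^{i_t}$ before the output, and to the indicator of heads afterwards, is a bounded martingale. It starts at $Kp$.

Each step of the walk is up with probability at least $2/3$. So, outside an event of probability $Ce^{-ct}$, the unstopped walk is at least $t/10$ at all times in $[t/2,t]$. Given such a trajectory, the probability of no output by time $t$ is at most
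\[
 (K_{\lceil t/2\rceil}/K_t)^{t/10}\leq Ce^{-c\sqrt t}.
\]
The expected number of steps is therefore bounded, and optional stopping shows that heads has probability $Kp$.\qed

Plain rejection in (\ref{cond}) succeeds with probability $P_\lambda(S=0)$. We now multiply this probability by a factor of order $1+\sigma_\lambda$, without changing the order of the cost.

\begin{prp}\label{trial}
Let $Y_1,\dots,Y_m$ be independent prepared log-concave variables, whose sum has variance $\sigma^2$. There is a trial of expected cost at most $Cm$ that returns only vectors with sum zero, and returns each such vector $y$ with probability $\kappa P(Y=y)$. Here $\kappa\geq c(1+\sigma)$ does not depend on $y$.
\end{prp}
\pf Fix an integer $R\geq2$ with $C_1\sqrt R\leq R/2$, and let $r:=\lceil\log_Rm\rceil$. Let $J_0\subset\dots\subset J_r$ be such that $J_i$ consists of $R^i\wedge m$ sites with the largest $V_j$. Successive selections, starting from $J_r$, give these sets at cost $O(m)$. Put
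\[
 S_i:=\sum_{j\in J_i}Y_j,\qquad\Sigma_i:=\Big(1+\sum_{j\in J_i}V_j\Big)^{1/2}.
\]
The ordering gives $1\leq\Sigma_i/\Sigma_{i-1}\leq\sqrt R$. Lemma~\ref{site}(a), applied to the $Y_j$ and to $S_i$, gives a universal $C_0$ with
\begin{equation}\label{flat}
 \Sigma_i\,P(S_i=s)\leq C_0\qquad\mbox{for all $i$ and $s$.}
\end{equation}
For $s\in\Z$ we build a trial $T_i(s)$, whose outputs are vectors $y\in\Z^{J_i}$ with sum $s$, such that for each such vector
\begin{equation}\label{ind}
 P(T_i(s)\mbox{ returns }y)=\gamma\,\Sigma_i\,P\big((Y_j)_{j\in J_i}=y\big).
\end{equation}
The number $\gamma$ will not depend on $i$, $s$ or $y$.

Let $q$ and $x$ be the law and the mode of the only variable in $J_0$. The trial $T_0(s)$ returns $s$ with probability $c_0q(s)/q(x)$. Then (\ref{ind}) holds with $\gamma:=c_0/(q(x)\Sigma_0)$, a number that the algorithm never needs to know. By Lemma~\ref{site}(a), $\gamma\asymp c_0$. We fix a universal $c_0\in(0,1]$ that ensures $\gamma C_0\leq1/4$.

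For $i\geq1$, consider the following auxiliary trial. Draw $Y_j$ for $j\in J_i\setminus J_{i-1}$, and let $s'$ be the sum of these values. Call $T_{i-1}(s-s')$, and if it succeeds return all the coordinates together. By independence, this trial satisfies (\ref{ind}) with $\Sigma_{i-1}$ in place of $\Sigma_i$. If $p$ is its success probability and $K:=\Sigma_i/\Sigma_{i-1}$, then by (\ref{flat})
\[
 Kp=\gamma\,\Sigma_iP(S_i=s)\leq1/4.
\]
We obtain $T_i(s)$ by applying Lemma~\ref{amp} to the auxiliary trial with this $K$.

Let $u_i$ be the supremum over $s$ of the expected cost of $T_i(s)$. Then $u_0\leq C$ and
\[
 u_i\leq C_1\sqrt R\,(CR^i+u_{i-1})\leq CR^i+\frac R2\,u_{i-1}.
\]
Hence $u_i\leq CR^i$, and $u_r\leq Cm$. The required trial is $T_r(0)$, with $\kappa=\gamma\Sigma_r$.\qed

\subsection{Bracketing the chemical potential}\label{bracket}

Write $[a]^+:=a\vee0$, and put
\[
 A_j(\lambda):=E_\lambda[Y_j]^+,\qquad B_j(\lambda):=E_\lambda[-Y_j]^+.
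\]
In this subsection, dropping the index $j$ means summing over it. The function $A$ is non-decreasing, $B$ is non-increasing, and $F'=A-B$. Let $D:=A(\lambda^*)=B(\lambda^*)$. Since $Y_j\geq-\eta_j^\circ$, we have $0<D\leq k$.

We replace $A_j$ and $B_j$ by functions that are cheaper to compute. For $y\geq1$, let $r_j(y):=w_j(y)/w_j(y-1)\in[0,1]$, with $0/0=0$, and
\[
 \chi_j(y,\lambda):=\Big[1-y\,\big[1-e^\lambda r_j(y)\big]^+\Big]^+,\qquad
 \hat A_j(\lambda):=\sum_{y\in\{1,2,4,\dots\}}y\,\chi_j(y,\lambda).
\]
The function $\chi_j$ is non-increasing in $y$, and continuous and non-decreasing in $\lambda$. For even $y$,
\begin{equation}\label{half}
 \chi_j(y,\lambda)>0\quad\Longrightarrow\quad\chi_j(y/2,\lambda)\geq1/2.
\end{equation}
Define $\hat B_j$ in the same way from $w_j(-\,\cdot)$ and $-\lambda$.

\begin{lmm}\label{proxy}
$A_j/16\leq\hat A_j\leq24(A_j+B_j)$ and $B_j/16\leq\hat B_j\leq24(A_j+B_j)$.
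\end{lmm}
\pf By symmetry we only treat $\hat A_j$. Let $q$ be the law of $Y_j$. If $q(1)=0$, then $A_j=\hat A_j=0$. Otherwise, let $h$ be the largest power of two with $\chi_j(h,\lambda)>0$. For $y\geq2h$ we have $q(y)\leq(1-\frac1{2h})q(y-1)$. Comparison with a geometric law gives
\[
 A_j\leq4h\,P_\lambda(Y_j\geq1).
\]

Suppose $h=1$. Then $\hat A_j=1\wedge(q(1)/q(0))\geq q(1)$ and $P_\lambda(Y_j\geq1)\leq2q(1)$, so $A_j\leq8\hat A_j$. Also $E_\lambda|Y_j|\geq1-q(0)\geq\hat A_j/2$, as one sees by separating the cases $q(0)\leq1/2$ and $q(0)>1/2$.

Suppose $h\geq2$. By (\ref{half}), $h/4\leq\hat A_j\leq2h$, so $A_j\leq16\hat A_j$. Log-concavity gives $q(y+1)\geq(1-1/h)q(y)$ for all $y<h$. Hence $q(y+h/2)\geq q(y)/2$ whenever $|y|<h/4$. It follows that $P_\lambda(|Y_j|\geq h/4)\geq1/3$, and $E_\lambda|Y_j|\geq h/12\geq\hat A_j/24$.\qed

The functions $\hat A$ and $\hat B$ are positive, continuous and monotone, and they tend to zero at $-\infty$ and $+\infty$ respectively. So they cross, at a uniquely determined height $H$, which lies between $\hat A(\lambda^*)$ and $\hat B(\lambda^*)$. By Lemma~\ref{proxy}, these three numbers belong to $[D/16,48D]$. Therefore the interval
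\[
 I:=\big\{\lambda:\ \hat A(\lambda)\mbox{ and }\hat B(\lambda)\mbox{ belong to }[H/768,\,768H]\big\}
\]
contains $\lambda^*$. Write $I=[\lambda_-,\lambda_+]$ and set
\[
 \alpha:=H+H^2/m,\qquad u_j:=16\big(\hat A_j(\lambda_+)+\hat B_j(\lambda_-)\big).
\]
Then
\begin{equation}\label{uj}
 E_\lambda|Y_j|\leq u_j\quad\mbox{for all }\lambda\in I,\qquad u=\sum_ju_j\asymp H\leq48k.
\end{equation}

\begin{lmm}\label{compute}
$H$, $I$ and the $u_j$ can be computed at cost $CL$.
\end{lmm}
\pf Put $M:=10^5k$, so that $M>768H$. We first discard most terms of $\hat A$. At level $y=1$, keep all the sites. For $y=2,4,\dots$ up to $k$, evaluate $r_j(y)$ at the sites kept at level $y/2$. Among them keep the $\lceil4M/y\rceil$ sites with the largest values, or all of them if there are fewer. Retain the term $(j,y)$ if $j$ is kept at level $y$. Terms with $y>k$ vanish. The cost and the number of retained terms are at most
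\[
 C\sum_{y\in\{1,2,4,\dots\}}m\wedge(M/y)\leq CL.
\]

Suppose that a discarded term is positive at $\lambda$, and that its site was dropped at level $y$. Then $\chi_j(y,\lambda)>0$ for this site, hence for all the $\lceil4M/y\rceil$ sites kept at that level. By (\ref{half}), their retained terms of level $y/2$ add up to at least $M$. So wherever the retained sum is below $M$, all discarded terms vanish. We treat $\hat B$ likewise. The retained terms then define the same $H$, $I$ and $u_j$ as the full sums.

It remains to find a crossing point and the endpoints of four half-lines. Each term has at most two breakpoints, away from which it is locally of the form $a_0+a_1e^\lambda+a_2e^{-\lambda}$. For each of the five searches we use the classical {\em median pruning}. Evaluate the sums at the median of the breakpoints inside the current search interval. By monotonicity, keep one side of it. Then merge all terms that have no breakpoint inside the new interval into one expression of the above form. Each round halves the number of breakpoints, so the total cost is linear in the number of terms. At the end we solve an equation of degree at most two in $e^\lambda$.\qed

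\begin{lmm}\label{growth}
$|I|\leq CH/\alpha$, and $|F'(\lambda)|\geq c\,\alpha\,|\lambda-\lambda^*|$ for all $\lambda\in I$.
\end{lmm}
\pf For $\lambda\leq-\ln2$ only the terms with $y=1$ contribute, and $\hat A(\lambda)=e^\lambda\sum_jr_j(1)$. So $I\cap(-\infty,-\ln2]$ has length at most $2\ln768$. By symmetry, $|I|\leq C$.

For $0<t\leq\ln2$, the positive terms of $\hat A_j(-t)$ have $y<1/(1-e^{-t})\leq2/t$. Together with the previous formula, this gives $\hat A(-t)\leq4m/t$ for all $t>0$. Likewise $\hat B(t)\leq4m/t$. Hence $|I|\leq Cm/H$. Since $H/\alpha=m/(m+H)$, the first claim follows.

If $\lambda\leq0$, then $Y_j$ has a mode $x\leq0$, so $A_j\leq E_\lambda|Y_j-x|$. As $Y_j$ is integer-valued, both $A_j$ and $A_j^2$ are at most $E_\lambda(Y_j-x)^2$. Lemma~\ref{site}(a) and the Cauchy--Schwarz inequality give $F''\geq c(A+A^2/m)$. If $\lambda\geq0$, the same holds with $B$. So $F''\geq c\alpha$ wherever $A\wedge B\geq D/2$.

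Now take $\lambda\in I$ with $\lambda>\lambda^*$; the other case is symmetric. We have $A\geq D$ on $[\lambda^*,\lambda]$. If $B(\lambda)\geq D/2$, then $F''\geq c\alpha$ on this interval, and we integrate. Otherwise $F'(\lambda)\geq D/2\geq c\alpha|I|$.\qed

\subsection{A noisy bisection}

\begin{prp}\label{tune}
At expected cost $CL$ one can produce a random $\lambda\in I$ such that $F(\lambda)\leq F(\lambda^*)+C$ with probability at least $1/2$.
\end{prp}
\pf Build a table containing $1+\lfloor mu_j/u\rfloor$ copies of each site $j$. It has at most $2m$ entries, so a uniform entry $J$ has a law $\pi$ with
\[
 \pi_j\geq\frac1{2m}\vee\frac{u_j}{2u}.
\]
For $\lambda\in I$, the variable $Y_J/\pi_J$ has mean $F'(\lambda)$. By Lemma~\ref{site}(b) and (\ref{uj}), its second moment is at most
\begin{equation}\label{second}
 C\sum_j\frac{u_j+u_j^2}{\pi_j}\leq C(mu+u^2)\leq Cm\alpha.
\end{equation}

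We build intervals $I=I_0\supset I_1\supset\dots\supset I_T$ with lengths $\ell_t=(3/4)^t|I|$, where $T$ is the first $t\geq0$ with $\ell_t\leq1/H$. Put
\[
 z_t:=\sqrt\alpha\,\ell_t,\qquad\omega_t:=z_t\wedge z_t^{-1},\qquad N_t:=\lceil m\omega_t\rceil.
\]
At step $t<T$, let $\lambda_t$ be the midpoint of $I_t$, and average $N_t$ independent copies of $Y_J/\pi_J$ under $P_{\lambda_t}$. If the average is positive, remove the right quarter of $I_t$; otherwise remove the left quarter. At the end, return the midpoint of $I_T$.

\smallskip\noindent{\em Accuracy.}
Let $\xi_t$ be the difference between the average at step $t$ and $F'(\lambda_t)$. By (\ref{second}), $E\xi_t^2\leq C\alpha/\omega_t$. Let $z^*\geq1$ be a constant to be chosen.

Consider first the steps with $z_t>z^*$. If such a step removes $\lambda^*$, then $|\lambda_t-\lambda^*|\geq\ell_t/4$ and the average is zero or has the wrong sign. By Lemma~\ref{growth}, $|\xi_t|\geq|F'(\lambda_t)|\geq c\alpha\ell_t$. By Chebyshev's inequality, this has probability at most $C/z_t$. The sum of these probabilities is at most $C/z^*$, and we fix $z^*$ to make it at most $1/4$.

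At every step we have
\[
 \min_{I_{t+1}}F\leq\min_{I_t}F+\ell_t|\xi_t|.
\]
Indeed $\lambda_t\in I_{t+1}$, and by convexity $F\geq F(\lambda_t)-\ell_t|\xi_t|$ on the removed quarter. For the steps with $z_t\leq z^*$,
\[
 E\sum_{t:\,z_t\leq z^*}\ell_t|\xi_t|\leq C\sum_{t:\,z_t\leq z^*}\big(z_t^{1/2}\vee z_t^{3/2}\big)\leq C.
\]
By Markov's inequality, this random sum is below a universal constant with probability at least $3/4$. So $\min_{I_T}F\leq F(\lambda^*)+C$ with probability at least $1/2$. Finally, $|F'|\leq u\leq CH$ on $I$, so $F$ varies by at most $C$ on $I_T$.

\smallskip\noindent{\em Cost.}
For $t<T$, Lemma~\ref{growth} and $\alpha\geq H^2/m$ give $m^{-1/2}\leq z_t\leq Cm^{1/2}$. Hence $N_t\asymp m\omega_t$. During step $t$ we prepare a site only the first time it is drawn. By Lemma~\ref{site}(c), (\ref{uj}) and the concavity of the logarithm, the expected cost of the step is at most
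\[
 CN_t\ln(2+u/N_t)\leq Cm\,\omega_t\big(\ln(2+k/m)+\ln(1/\omega_t)\big).
\]
Since $(z_t)$ is a geometric sequence, $\sum_t\omega_t(1+\ln(1/\omega_t))\leq C$.\qed

\subsection{The sampler}

Compute $\eta^\circ$, $H$, $I$ and the $u_j$. Then repeat the following round until it succeeds:
\begin{itemize}
\item draw $\lambda$ by Proposition~\ref{tune};
\item prepare $Y_1,\dots,Y_m$ under $P_\lambda$;
\item run the trial of Proposition~\ref{trial} once, and if it returns $y$, output $\eta^\circ+y$.
\end{itemize}
The preparation costs at most $C\sum_j\ln(2+u_j)\leq CL$, so a round has expected cost at most $CL$. By Lemma~\ref{good} and the two propositions, a round succeeds with probability at least $c$. Wald's identity bounds the total expected cost by $CL$.

Given $\lambda$ and given success, the output has law $\nu$ by (\ref{cond}). This holds whether or not $\lambda$ was well tuned, so the sampler is exact.

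\subsection{The lower bound}

For $\theta\in\X$, let $\mu_j(x)=1/x!$ if $x\leq\theta_j$, and $\mu_j(x)=0$ otherwise. These measures are ultra log-concave and $\nu$ is concentrated on $\theta$. As $\theta$ varies, a given query has at most two possible answers.

Suppose that the algorithm makes at most $N$ queries on average on each of these inputs. By Markov's inequality, with probability at least $3/4-1/8=5/8$ it outputs $\theta$ after at most $8N$ queries. Given $\Theta\subset\X$, we can therefore fix its randomness to get a binary decision tree of depth at most $8N$ that is correct on at least $\frac58|\Theta|$ elements of $\Theta$.

If $k\geq m$, take $\Theta=\X$. Counting leaves gives $2^{8N}\geq\frac58|\Theta|\geq|\Theta|^{1/4}$, while
\[
 |\Theta|=\binom{k+m-1}{m-1}\geq(1+k/m)^{m-1}.
\]
Hence $N\geq cL$.

If $k<m$, take $\Theta=\{ke_1,\dots,ke_m\}$. Follow the branch on which every query at a point $x\geq1$ is answered by zero. It visits at most $8N$ sites, and all inputs $ke_j$ with $j$ unvisited follow it to the same leaf. Hence $8N+1\geq5m/8$, and $N\geq m/64\geq cL$. This completes the proof of Theorem~\ref{thm1}.

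\section{Proof of Theorem 2}\label{PT2}

\subsection{Particles and holes}

We may assume $k<\sum_jn_j$, since otherwise $\nu$ is a point mass. By median pruning on the energies, we find at cost $O(m)$ a value $v^*$ and a configuration $\eta^\circ\in\X$ with $\eta_j^\circ\leq n_j$, such that $\eta_j^\circ=n_j$ if $v_j<v^*$ and $\eta_j^\circ=0$ if $v_j>v^*$. Put
\[
 b_j:=\beta(v_j-v^*),\qquad p_j(\lambda):=\frac1{1+e^{b_j-\lambda}}.
\]
Under $P_\lambda$, let the $\eta_j^\circ+Y_j$ be independent binomial variables with parameters $n_j$ and $p_j(\lambda)$, and let $F(\lambda):=\ln E_0e^{\lambda S}$. Formula (\ref{cond}), Lemma~\ref{good} and Proposition~\ref{trial} still apply, since they do not use the position of the modes.

A binomial variable can be prepared at bounded cost. Its mode and its variance $\sigma^2$ are explicit, and by Lemma~\ref{site}(a) only a bounded number of powers of two, all of order $1+\sigma$, are candidates for $d$.

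Moreover $F''\leq\sum_jn_jp_j$. This sum equals $k$ at the minimizer $\lambda^*$ of $F$, so it is at most $ek$ when $|\lambda-\lambda^*|\leq1$. Hence $F(\lambda)\leq F(\lambda^*)+e/2$ as soon as
\begin{equation}\label{target}
 |\lambda-\lambda^*|\leq k^{-1/2}.
\end{equation}
Given such a $\lambda$, we get an exact sample at expected cost $Cm$.

To find one, write $F'=A-B$, where now
\[
 A:=\sum_j(n_j-\eta_j^\circ)\,p_j,\qquad B:=\sum_j\eta_j^\circ\,(1-p_j).
\]
Then $\lambda^*$ is the zero of $h:=\ln(A/B)$. The ratio $A'/A$ is a weighted average of the $1-p_j$ over sites with $b_j\geq0$. So it lies in $[0,1]$, and it is at least $1/2$ when $\lambda\leq0$. Likewise $-B'/B$ lies in $[0,1]$, and it is at least $1/2$ when $\lambda\geq0$. Also $|A''|\leq A$ and $|B''|\leq B$. Therefore
\begin{equation}\label{hh}
 1/2\leq h'\leq2,\qquad|h''|\leq4.
\end{equation}

\subsection{Three approximations}

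First replace $p_j$ by $1\wedge e^{\lambda-b_j}$ in $A$, and $1-p_j$ by $1\wedge e^{b_j-\lambda}$ in $B$. This multiplies each of $A$ and $B$ by a factor in $[1,2]$. Median pruning finds a crossing point $\lambda_1$ of the modified functions at cost $O(m)$. We have $|h(\lambda_1)|\leq\ln2$, so $|\lambda_1-\lambda^*|\leq2\ln2<2$.

Next, for $|\lambda-\lambda_1|\leq2$, put $z:=e^{\lambda-\lambda_1}$ and $a_j:=p_j(\lambda_1)$. Then
\[
 p_j(\lambda)=\frac{a_jz}{1+a_j(z-1)},\qquad1-p_j(\lambda)=\frac{1-a_j}{1+a_j(z-1)}.
\]
In the denominators only, round $a_j$ down to a multiple of $1/N$. This changes $h$ by $O(1/N)$ on the interval. After grouping the terms with equal denominators, at cost $O(m+N)$, the modified function can be evaluated at cost $O(N)$. By (\ref{hh}), $O(\ln N)$ bisection steps then locate $\lambda^*$ with error $O(1/N)$. Taking $N=\lceil C\sqrt m\rceil$ with $C$ large, we obtain at cost $O(m)$ a point $\lambda_2$ with $4|\lambda_2-\lambda^*|\leq m^{-1/2}$.

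Finally, run Newton's method for $h$ from $\lambda_2$. A step costs $O(m)$ and, by (\ref{hh}), turns an error $x$ into an error at most $4x^2$. After $t$ steps the error is at most $m^{-2^{t-1}}$. So (\ref{target}) holds after at most $C\ln(2+\ln k/\ln m)$ steps, which proves Theorem~\ref{thm2}.

\section{Proof of Theorem 3}\label{PT3}

\subsection{Detailed balance and a coupling criterion}

Let $\zeta$ be a configuration of $k-1$ particles with $\prod_j\mu_j(\zeta_j)>0$; we call it {\em admissible}. As a function of $i$, $\nu(\zeta+e_i)(\zeta_i+1)^\delta$ is proportional to $g_i(\zeta_i)$. So, for $i\neq j$, the equilibrium flux from $\zeta+e_i$ to $\zeta+e_j$ is proportional to $g_i(\zeta_i)\wedge g_j(\zeta_j)$ for the Metropolis chain, and to $g_i(\zeta_i)g_j(\zeta_j)$ for the heat-bath chain. Both expressions are symmetric, which proves reversibility.

We use the distance $\rho(\eta,\theta):=\frac12\sum_i|\eta_i-\theta_i|$, and we put $\gamma:=\delta k^{\delta-1}\leq1$.

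\begin{prp}\label{crit}
Let $\kappa\in(0,1]$. Suppose that, from any two states at distance $\rho\geq1$, one step of a chain can be coupled so that the new distance $\rho'$ satisfies $\rho'\leq\rho+1$ and
\begin{equation}\label{drift}
 P(\rho'<\rho)\geq\kappa/2,\qquad P(\rho'<\rho)-P(\rho'>\rho)\geq\kappa\gamma\rho.
\end{equation}
Then $t_\epsilon\leq C\kappa^{-1}k^{-\delta}\Lambda\ln(2/\epsilon)$. If $\delta>0$, also $t_\epsilon\leq\lceil(\kappa\gamma)^{-1}\ln(k/\epsilon)\rceil$.
\end{prp}
\pf Let the two copies move together after their meeting time $\tau$. The distance to equilibrium at time $t$ is at most the maximum of $P(\tau>t)$ over the starting states. The second bound follows from $E\rho'\leq(1-\kappa\gamma)\rho$ and $\rho\leq k$.

For the first bound, let $a(1)\geq\dots\geq a(k)\geq a(k+1)=0$ and $f(r):=\sum_{s=1}^ra(s)$. By (\ref{drift}),
\begin{align*}
 Ef(\rho')-f(\rho)&\leq-P(\rho'<\rho)\,a(\rho)+P(\rho'>\rho)\,a(\rho+1)\\
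 &\leq-\kappa\max\Big\{\frac{a(\rho)-a(\rho+1)}2,\ \gamma\rho\,a(\rho)\Big\}.
\end{align*}
If this maximum is always at least one, then $E\tau\leq f(k)/\kappa$. We choose $a$ accordingly, and use $k^\delta\leq1+\delta k$.

If $\delta k\leq1$, take $a(s)=2(k+1-s)$. Then $f(k)=k(k+1)\leq Ck^{-\delta}\Lambda$.

If $\delta k>1$, put $s_0:=\lceil\gamma^{-1/2}\rceil\leq k$, and take $a(s)=2[s_0-s]^++1/(\gamma(s\vee s_0))$ for $s\leq k$. Since $\gamma k^2\leq(1+\delta k)^2$,
\[
 f(k)\leq s_0^2+\frac{1+\ln(k/s_0)}\gamma\leq\frac{C\ln(1+\delta k)}\gamma=Ck^{-\delta}\Lambda.
\]

In both cases the copies meet within $C\kappa^{-1}k^{-\delta}\Lambda$ steps with probability at least $1/2$, from any starting states. Iterating gives the result.\qed

It remains to check (\ref{drift}), with $\kappa=1/l$ for the heat-bath chain and $\kappa=1/(lm)$ for the Metropolis chain. Fix $\eta\neq\theta$ in the support of $\nu$. Let $R_1:=\{i:\eta_i>\theta_i\}$ and $R_2:=\{i:\theta_i>\eta_i\}$ be the sets of {\em excess sites} of the two copies, and put
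\[
 \Delta_1:=\sum_{i\in R_1}(\eta_i^\delta-\theta_i^\delta),\qquad
 \Delta_2:=\sum_{i\in R_2}(\theta_i^\delta-\eta_i^\delta),\qquad
 \Delta:=\Delta_1\wedge\Delta_2.
\]
The increments of $x\mapsto x^\delta$ on $\{0,\dots,k\}$ are at least $\gamma$, so $\Delta\geq\gamma\rho$.

\subsection{The heat-bath chain}

\begin{lmm}\label{up}
The insertions of a particle into two admissible configurations $\zeta$ and $\zeta'$ can be coupled so that their distance does not increase.
\end{lmm}
\pf A shortest path from $\zeta$ to $\zeta'$ consists of admissible configurations. By gluing couplings along it, we may assume $\zeta=\xi+e_a$ and $\zeta'=\xi+e_b$ with $a\neq b$. The sums $Z:=\sum_jg_j(\zeta_j)$ and $Z':=\sum_jg_j(\zeta_j')$ are positive because $Q>0$. By symmetry assume $Z\leq Z'$. For $j\neq a$ we have $\zeta_j\leq\zeta_j'$, so $g_j(\zeta_j)/Z\geq g_j(\zeta_j')/Z'$.

Under a maximal coupling, therefore, either both copies choose the same site or the second chooses $a$. In the latter case the results are $\xi+e_a+e_j$ and $\xi+e_b+e_a$ for some $j$, and their distance is at most one.\qed

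Put $W_1:=\sum_{i\in R_1}\eta_i^\delta\geq1$, $W_2:=\sum_{i\in R_2}\theta_i^\delta\geq1$ and $W:=W_1+W_2-\Delta$. The total selection weight of $R_1\cup R_2$ is $W_1+W_2-\Delta_2$ for $\eta$ and $W_1+W_2-\Delta_1$ for $\theta$. The larger of the two is $W$.

We make both selections with one uniform variable $U$ on $[0,l)$. On $[W,l)$ the copies make the same choice: a site outside $R_1\cup R_2$, or no site. The first copy selects in $R_1$ when $U<W_1$, and the second selects in $R_2$ when $U<W_2$. The remaining choices fill the rest of $[0,W)$ in any order. When both copies remove a particle, we couple the insertions by Lemma~\ref{up}.
\begin{itemize}
\item If $U<W_1\wedge W_2$, both copies remove a particle from an excess site, and $\rho'<\rho$.
\item If $W_1\wedge W_2\leq U<W_1\vee W_2$, one copy does so, which lowers $\sum_i|\eta_i-\theta_i|$ by one. The other removal, or the single insertion if the other copy does nothing, raises this sum by at most one. So $\rho'\leq\rho$.
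\item If $W_1\vee W_2\leq U<W$, the same count gives $\rho'\leq\rho+1$.
\item If $U\geq W$, then $\rho'\leq\rho$.
\end{itemize}
The third interval has length $(W_1\wedge W_2)-\Delta$. So (\ref{drift}) holds with $\kappa=1/l$, which proves (\ref{tH}) and (\ref{tH2}).

\subsection{The Metropolis chain}

We start from the coupling of \cite{GR}, in the following form. With probability $(\eta_i\wedge\theta_i)^\delta/l$ both copies select $i$. With probability $\Delta/l$ each selects one of its excess sites. With probability $|\Delta_1-\Delta_2|/l$ one selects an excess site and the other does nothing. The copies use the same target $j$ and the same uniform variable for acceptance.

This coupling has $\rho'\leq\rho$. That is clear for common jumps and for jumps out of excess sites. Suppose that both copies select $i$ and only the first one jumps. An increase would require $\eta_i\leq\theta_i$ and $\eta_j\geq\theta_j$. By $(H_\delta)$ the second copy would then have accepted too.

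For $i\in R_1$ and $i'\in R_2$ we have $g_i(\theta_i)\geq g_i(\eta_i-1)$ and $g_{i'}(\eta_{i'})\geq g_{i'}(\theta_{i'}-1)$. Hence at least one of the two jumps, from $i$ to $i'$ in $\eta$ or from $i'$ to $i$ in $\theta$, is accepted with probability one. So $P(\rho'<\rho)\geq\kappa\Delta\geq\kappa\gamma\rho$, with $\kappa=1/(lm)$.

If $P(\rho'<\rho)\geq\kappa/2$, we are done. Otherwise we modify the coupling as in \cite{MS}. By the previous paragraph, after possibly exchanging the copies, there is $\bar\eta$ with $p(\eta,\bar\eta)\geq\kappa$ and $\rho(\bar\eta,\theta)=\rho-1$. Also $p(\theta,\theta)\geq1/m\geq\kappa$. Writing $(\eta',\theta')$ for the new pair, the events
\[
 \{\eta'=\bar\eta,\ \rho'=\rho\}\qquad\mbox{and}\qquad\{\theta'=\theta,\ \rho'=\rho\}
\]
are disjoint, and each has probability at least $\kappa/2$. Take mass $\kappa/2$ from each and exchange the second coordinates. The marginals are unchanged. One part now sits at $(\bar\eta,\theta)$, at distance $\rho-1$, and the other is at distance at most $\rho+1$. The new coupling satisfies (\ref{drift}), which proves (\ref{tM}).

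\subsection{Sharpness}

Take $\mu_1(x)=\mu_2(x)=(x!)^{-\delta}$, and let the other factors be concentrated at $0$. Then $(H_\delta)$ holds, and $x=\eta_1$ has law $\pi(x)$ proportional to $\binom kx^\delta$. Any chain on the support of $\nu$ that preserves $\nu$ and moves at most one particle per step is a birth and death chain in $x$.

The set $\{x\leq k/2\}$ has measure at least $1/2$. From any state, it is therefore reached within $t_{1/4}$ steps with probability at least $1/4$. So its mean hitting time from $k$ is at most $4t_{1/4}$. By the usual formula for birth and death chains,
\begin{equation}\label{hit}
 4t_{1/4}\geq\sum_{x>k/2}\frac{\pi([x,k])}{\pi(x)\,p(x,x-1)}.
\end{equation}
For $x=k/2+y$ with $1\leq y\leq k/8$, and for integers $0\leq s\leq y$,
\[
 \frac{\pi(x+s)}{\pi(x)}\geq\Big(\frac{k-4y}{k+4y}\Big)^{\delta s}\geq e^{-C\delta ys/k}.
\]
Hence $\pi([x,k])/\pi(x)\geq cy/(1+\delta y^2/k)$. Moreover
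\[
 \int_0^{k/8}\frac{y\,dy}{1+\delta y^2/k}\geq\frac\Lambda{128}.
\]
So $\sum_{x>k/2}\pi([x,k])/\pi(x)$ is at least $c\Lambda-C$. It is also at least one, hence at least $c\Lambda$ for a smaller $c$.

Finally, $p(x,x-1)\leq1$ for any chain. It is at most $k^\delta/l=(k\wedge m)^{\delta-1}$ for the heat-bath chain, and at most $(k\wedge m)^{\delta-1}/m$ for the Metropolis chain. Inserting these bounds in (\ref{hit}) completes the proof of Theorem~\ref{thm3}.

\end{document}
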